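\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ii}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tr}[1]{\mathrm{tr}\left[#1\right]}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}

\title{\Large\textbf{Extending quantum operations by maximizing a determinant}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Heinosaari, Jivulescu, Reeb and Wolf proved that a Hermiticity-preserving map on a
Hermitian subspace of matrices is completely positive exactly when it is a limit of
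restrictions of completely positive maps on the full algebra. We give a short direct
proof. It maximizes one polynomial over a compact set and reads off Kraus operators from
the vanishing of the derivative. No duality, separation or extension theorem is used.
The approximation error comes out explicitly, as an arbitrarily small multiple of the
completely depolarizing map. The known exact extension results, including Arveson's
theorem for matrix algebras, follow in a few lines.
\end{abstract}

\section{Introduction}\label{sec:intro}

This note is about quantum operations whose action is known on some inputs only.

Suppose that a device is required to send Hermitian matrices $X_i\in\cM_d$ to Hermitian
matrices $Y_i\in\cM_{d'}$. If these requirements are linearly consistent, they define a
map $T$ on $\cS=\mathrm{span}\{X_i\}_i$. Heinosaari, Jivulescu, Reeb and Wolf
\cite{HJRW} distinguished two questions about such a map:
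\begin{itemize}
\item[\it(Q1)] Is $T$ the restriction of a completely positive map on $\cM_d$?
\item[\it(Q2)] Is $T$ a limit of such restrictions?
\end{itemize}
Complete positivity of $T$ on $\cS$ is necessary for both. By Arveson's theorem
\cite{Arv} it suffices for {\it(Q1)} when $\ii\in\cS$, but in general it does not. The
main result of \cite{HJRW}, their Theorem~2, says that it always suffices for {\it(Q2)}.
Our aim is a simpler proof of this result in its full generality.

The proof in \cite{HJRW} expresses complete positivity and best approximation as two
semidefinite programs, and derives strong duality between them from the separating
hyperplane theorem. A shorter route is to adapt Arveson's original argument, which
separates $T$ from the closed cone generated by the extendable maps; for subspaces
without unit, see \cite[Theorem~4.5]{CKKP}. On both routes a separation theorem supplies
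the existence of the approximating maps. Here we construct them instead. After adding a
little noise to $T$, we encode it in a linear functional $\tau$ and maximize
\[
(1-\tau(H))\,\det(\ii+H)
\]
over a compact set on whose boundary this polynomial vanishes. As in Rolle's theorem,
the maximum is a critical point. The equation for a critical point says precisely that
the noisy map has a completely positive extension.

The ingredients have a history. The functional associated with a map is that of Smith
and Ward \cite{SW} (see also \cite[Chapter~6]{Pau}), and Kraus operators are read off
from a positive matrix as in \cite{Choi}. Adding depolarizing noise to make a map
physical is familiar from \cite{HE}. Our maximizer is an \emph{analytic center}, whose
optimality condition is standard in interior point methods \cite{BE,VB}. The closest
earlier work is by Ambrozie and Gheondea. They use analytic centers to compute completely
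positive interpolants when a strictly positive solution is already known to exist
\cite[Section~2.3]{AG}. For subspaces containing a strictly positive matrix, they also
represent strictly positive functionals by strictly positive matrices, using a theorem of
Hahn--Banach type \cite[Proposition~2.5]{AG}. A related variational criterion, with a
trace exponential in place of the determinant, is due to Ambrozie \cite{Amb}. What we add
is the observation that any positive amount of noise makes the analytic center exist, on
every Hermitian subspace, and that this alone proves the theorem of \cite{HJRW}.

\medskip

Section~\ref{sec:basic} fixes the notation. Section~\ref{sec:approx} contains the theorem
and its entire proof, followed by a comparison with the earlier arguments and an example.
In Section~\ref{sec:exact} we apply the same construction to {\it(Q1)}.

\section{Basic concepts}\label{sec:basic}

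We write $\cM_d$ for the complex $d\times d$ matrices and $\|\cdot\|$ for the operator
norm, with $1\leq d,d'<\infty$ throughout. A linear subspace $\cS\subseteq\cM_d$ is
\emph{Hermitian} if $\cS^\dagger=\cS$. It need not contain $\ii$, or indeed any nonzero
positive matrix. A linear map $T$ on such a subspace is \emph{Hermiticity-preserving} if
$T(X^\dagger)=T(X)^\dagger$ for all $X\in\cS$.

\begin{definition}[Complete positivity]
A linear map $T:\cS\to\cM_{d'}$ is \emph{completely positive} if
$(T\otimes\id_n)(P)\geq0$ for every $n$ and every positive semidefinite matrix $P$ that
lies in $\cS\otimes\cM_n$.
\end{definition}

A map in \emph{Kraus form}, $X\mapsto\sum_aK_a^\dagger XK_a$ with
$K_a\in\C^{d\times d'}$, is completely positive on $\cM_d$, because
$(K_a\otimes\ii)^\dagger P(K_a\otimes\ii)\geq0$ whenever $P\geq0$. We fix an orthonormal
basis $\{\ket{j}\}_j$ of $\C^{d'}$ and put $\ket{\Omega}:=\sum_j\ket{j}\otimes\ket{j}$.

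\section{Approximative extensions}\label{sec:approx}

The equivalence of {\it(i)} and {\it(ii)} below is Theorem~2 of \cite{HJRW}.
Statement {\it(iii)} is the more precise form of {\it(ii)} that the proof delivers.

\begin{theorem}[Complete positivity, approximability and noise]\label{th:main}
For a Hermitian subspace $\cS\subseteq\cM_d$ and a Hermiticity-preserving linear map
$T:\cS\to\cM_{d'}$, these conditions are equivalent:
\begin{itemize}
\item[(i)] The map $T$ is completely positive on $\cS$.
\item[(ii)] For each $\epsilon>0$, some completely positive map
$T_\epsilon:\cM_d\to\cM_{d'}$ satisfies $\|T_\epsilon(X)-T(X)\|\leq\epsilon\|X\|$ for all
$X\in\cS$.
\item[(iii)] For each $\epsilon>0$, there are $K_1,\ldots,K_{dd'}\in\C^{d\times d'}$ with
\begin{equation}\label{eq:kraus}
T(X)+\frac{\epsilon}{d}\,\tr{X}\,\ii\;=\;\sum_aK_a^\dagger XK_a
\qquad\text{for all }X\in\cS .
\end{equation}
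\end{itemize}
\end{theorem}

\begin{proof}
Given {\it(iii)}, the right-hand side of \eqref{eq:kraus} defines a map $T_\epsilon$ as in
{\it(ii)}, since $|\tr{X}|\leq d\|X\|$. Given {\it(ii)}, every positive
$P\in\cS\otimes\cM_n$ satisfies
$(T\otimes\id_n)(P)=\lim_{\epsilon\to0}(T_\epsilon\otimes\id_n)(P)\geq0$, which is
{\it(i)}.

Now assume {\it(i)} and fix $\epsilon>0$. On $\cS\otimes\cM_{d'}$ define the linear
functional
\[
\tau(B):=\bra{\Omega}(T\otimes\id_{d'})(B)\ket{\Omega}+\frac{\epsilon}{d}\,\tr{B},
\]
and let $\cV$ be the real vector space of Hermitian matrices in $\cS\otimes\cM_{d'}$.
As $T$ preserves Hermiticity, $\tau$ is real on $\cV$. By {\it(i)},
\begin{equation}\label{eq:strict}
\tau(B)>0\qquad\text{for all }B\in\cV\text{ with }B\geq0,\ B\neq0 .
\end{equation}

\emph{Step 1: a compact set.} The closed set
\[
\cD:=\{H\in\cV\mid \ii+H\geq0,\ \tau(H)\leq1\}
\]
is bounded. Otherwise there would be $H_k\in\cD$ with $\|H_k\|\to\infty$, and a limit
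point $B\in\cV$ of $H_k/\|H_k\|$ would have $\|B\|=1$, $B\geq0$ and $\tau(B)\leq0$,
contrary to \eqref{eq:strict}.

\emph{Step 2: a critical point.} Let $H$ maximize $p(H):=(1-\tau(H))\det(\ii+H)$ over
$\cD$. Since $p(H)\geq p(0)=1$, both the number $c:=1-\tau(H)$ and the matrix $A:=\ii+H$
are strictly positive. So for any $B\in\cV$ we have $H+tB\in\cD$ for all small real $t$,
and $\det(A+tB)=\det A\,(1+t\,\tr{A^{-1}B}+O(t^2))$ gives
\[
0\;=\;\frac{\mathrm{d}}{\mathrm{d}t}\,p(H+tB)\Big|_{t=0}
\;=\;\big(c\,\tr{A^{-1}B}-\tau(B)\big)\det A .
\]
Thus $\tau(B)=\tr{CB}$ with $C:=cA^{-1}>0$. As $\cS$ is Hermitian, $\cV$ spans
$\cS\otimes\cM_{d'}$ over $\C$, so this identity holds for all
$B\in\cS\otimes\cM_{d'}$.

\emph{Step 3: Kraus operators.} Diagonalize $C=\sum_{a=1}^{dd'}\ket{v_a}\bra{v_a}$, and
define the columns of $K_a$ by $\ket{v_a}=\sum_j(K_a\ket{j})\otimes\ket{j}$. For
$X\in\cS$ and $B=X\otimes\ket{i}\bra{j}$, the identity
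$\tau(B)=\sum_a\bra{v_a}B\ket{v_a}$ reads
\[
\bra{i}T(X)\ket{j}+\frac{\epsilon}{d}\,\tr{X}\,\delta_{ij}
\;=\;\sum_a\bra{i}K_a^\dagger XK_a\ket{j}.
\]
This is \eqref{eq:kraus}, entry by entry.
\end{proof}

\begin{remark}[Comparison with the earlier arguments]
The proof takes three facts for granted: compactness of closed bounded sets in finite
dimensions, the first-order expansion of the determinant, and diagonalization of a
positive matrix. It replaces Theorem~1, Proposition~2 and Appendix~A of \cite{HJRW},
as well as the choice of a basis and the comparison of norms in their proof of Theorem~2.
(Their Proposition~2 also measures the error for maps that are not completely positive.
That is a separate result, which we neither need nor reprove.)

The shortest other proof known to us is the adaptation of Arveson's argument. There one
forms the closure of the cone of extendable maps, supposes that $T$ lies outside it, and
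invokes the separation theorem. One then represents the separating functional by an
element of $\cV$ and shows that this element is positive, to reach a contradiction. That
argument is brief once the separation theorem is granted, but it leaves the existence
step to that theorem and exhibits no $T_\epsilon$. Above, the existence step is carried
out in full in Steps~1 and~2. No cone of maps, closure or dual space appears, convexity
is never invoked, and the error $T_\epsilon-T$ is known exactly.
\end{remark}

The role of the noise can be seen in a planar picture. The following is a scalar version
of Example~2 in \cite{HJRW}.

\begin{example}[Noise makes $\cD$ compact]
Let $\cS\subset\cM_2$ consist of the matrices
$X=\left(\begin{smallmatrix}x&y\\y&0\end{smallmatrix}\right)$, and let $T(X):=y$, so that
$d'=1$. A positive block matrix with a zero diagonal block has zero off-diagonal blocks.
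Hence $T\otimes\id_n$ vanishes on the positive elements of $\cS\otimes\cM_n$, and $T$ is
completely positive. It has no positive extension $X\mapsto\tr{CX}$, since $C\geq0$ would
have to satisfy both $C_{11}=0$ and $C_{12}+C_{21}=1$.

In the real coordinates $(x,y)$ on $\cV$ we have
\[
\cD=\{(x,y)\mid x\geq y^2-1,\ \ y+\epsilon x/2\leq1\},
\]
the inside of a parabola cut by a line. For $\epsilon=0$ the line is parallel to the axis
of the parabola, and $\cD$ is unbounded. Any $\epsilon>0$ tilts the line so that it cuts
off a compact segment. The maximum of $p=(1-y-\epsilon x/2)(1+x-y^2)$ then lies at
$y=-1/\epsilon$ and yields
\[
C=\frac12\begin{pmatrix}\epsilon&1\\[2pt]1&1+\frac{\epsilon}{2}+\frac{3}{2\epsilon}
\end{pmatrix},
\qquad \tr{CX}=y+\frac{\epsilon}{2}\,x ,
\]
in agreement with \eqref{eq:kraus}. As $\epsilon\to0$ the matrix $C$ diverges, which is
unavoidable by \cite[Theorem~3]{HJRW}.
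\end{example}

\section{Completely positive extensions}\label{sec:exact}

In two situations the noise can be removed, so that {\it(Q1)} has a positive answer.
Both results are known. We include them because they now need almost no extra work.

\subsection{Subspace spanned by positive operators}

A Hermitian subspace containing a strictly positive matrix is spanned by its positive
elements. The next statement therefore includes Arveson's theorem for matrix algebras.

\begin{corollary}[Positively spanned subspace; \cite{Jen}, Corollary~1 in \cite{HJRW}]
If $\cS\subseteq\cM_d$ is spanned by positive matrices $P_1,\ldots,P_N$, then every
completely positive map $T:\cS\to\cM_{d'}$ has a completely positive extension to $\cM_d$.
\end{corollary}

\begin{proof}
The matrices $P_i$ and $T(P_i)$ are positive, hence Hermitian, so Theorem~\ref{th:main}
applies. Let $\Pi$ be the projection onto the support of $P:=\sum_iP_i$, and choose
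$\lambda>0$ with $P\geq\lambda\Pi$. Since $X=\Pi X\Pi$ for all $X\in\cS$, we may assume
$K_a=\Pi K_a$ in \eqref{eq:kraus}. Then
\[
\lambda\sum_aK_a^\dagger K_a\;\leq\;\sum_aK_a^\dagger PK_a
\;=\;T(P)+\frac{\epsilon}{d}\,\tr{P}\,\ii .
\]
So the $dd'$ matrices $K_a$ stay bounded and converge along some sequence
$\epsilon\to0$. Their limits satisfy \eqref{eq:kraus} with $\epsilon=0$.
\end{proof}

\subsection{Subspace without positive operators}

\begin{corollary}[No positive elements; Proposition~3 in \cite{HJRW}]
If $0$ is the only positive matrix in the Hermitian subspace $\cS\subset\cM_d$, then every
Hermiticity-preserving linear map $T:\cS\to\cM_{d'}$ has a completely positive extension
to $\cM_d$.
\end{corollary}

\begin{proof}
As observed in \cite{HJRW}, the partial trace $\mathrm{tr}_2[B]$ of a positive $B\in\cV$
is a positive element of $\cS$. It is therefore zero, whence $\tr{B}=0$ and $B=0$. So
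\eqref{eq:strict} holds vacuously even for $\epsilon=0$. Steps~1--3 use {\it(i)} and
$\epsilon>0$ only through \eqref{eq:strict}, and thus give \eqref{eq:kraus} with
$\epsilon=0$.
\end{proof}

\end{document}
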